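\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\D}{\mathcal D}
\newcommand{\Sc}{\mathcal S}
\newcommand{\oo}{\mathfrak o}

\begin{document}
\title{Relatively invariant distributions associated with quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
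\maketitle

\begin{abstract}
For every quiver, dimension vector and character, we determine the
dimension of the space of relatively invariant distributions on the
representation space over a non-archimedean local field. It is always
$0$, $1$ or $\infty$, and the three cases are distinguished by
Kac--Kazhdan chains of roots. For Dynkin quivers and positive characters,
we identify the distributions with singular vectors of quantum Verma
modules.
\end{abstract}

\section*{Introduction}

The prototype of our problem is the distribution
\begin{equation}\label{form:det}
 \Phi\longmapsto \int_{M(n,n)}\Phi(x)\,|\det x|^{s}\,dx .
\end{equation}
Over a $p$-adic field its real poles are $s=-1,\dots,-n$, the roots of
Cayley's $b$-function. By the theorem of Tate and Weil~\cite{Weil}, for
each $s$ there is exactly one distribution, up to a scalar, which
transforms under $GL(n)\times GL(n)$ as \eqref{form:det} does. This is true
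even at the poles, and it implies the local functional equation.

To find all relatively invariant distributions on a representation space
is a basic problem of the theory of prehomogeneous vector spaces, and it
is one of the reasons for calculating $b$-functions. For quivers, the
$b$-functions were calculated by Sugiyama~\cite{Sugiyama} in type $A$, and
by L\H{o}rincz~\cite{Lorincz} in Dynkin and prehomogeneous Euclidean
cases. They describe the complex powers of relative invariants. However,
they do not tell whether other distributions exist, and most characters
do not come from relative invariants at all. Here we solve the problem for
\emph{all} quivers over a non-archimedean local field $F$, without assuming
regularity or even prehomogeneity.

Let $Q$ be a finite quiver, possibly with loops and cycles, and let
$\alpha$ be a dimension vector. The group
$GL(\alpha)=\prod_i GL(\alpha_i,F)$ acts on the Schwartz space of
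$\Rep(Q,\alpha)$ by
\[
 (\omega(g)\Phi)(x)=|\det(g\,|\Rep(Q,\alpha))|^{-1/2}\,\Phi(g^{-1}x).
\]
Every character of $GL(\alpha)$ has the form
$\chi(g)=\prod_i\chi_i(\det g_i)$. The space to be determined is
\[
 \D(\alpha,\chi)=\Hom_{GL(\alpha)}(\omega,\chi).
\]
Write $\nu=|\cdot|$ and $\chi^\beta=\prod_i\chi_i^{\beta_i}$, and let
$(\ ,\ )$ be the symmetrized Euler form. A \emph{chain} for
$(\alpha,\chi)$ is an ordered decomposition
$\alpha=\gamma_1+\dots+\gamma_r$ with $\gamma_j=n_j\beta_j$, where
$\beta_j$ is a positive root and $n_j$ is a positive integer, equal to $1$
if $\beta_j$ is imaginary, such that
\begin{equation}\label{form:chain}
 \chi^{\beta_j}
 =\nu^{(\beta_j,\ \gamma_1+\dots+\gamma_{j-1}
       -\gamma_{j+1}-\dots-\gamma_r)/2}
 \qquad(j=1,\dots,r).
\end{equation}

\begin{theorem}\label{thm:Main}
For every $Q$, $\alpha$ and $\chi$,
\[
 \dim\D(\alpha,\chi)=
 \begin{cases}
  0&\text{if there is no chain},\\
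  1&\text{if chains exist and none contains an imaginary root},\\
  \infty&\text{if some chain contains an imaginary root}.
 \end{cases}
\]
\end{theorem}

Thus finite multiplicity always means multiplicity at most one. In
particular, the uniqueness theorem of Tate and Weil holds for every
character whenever there are finitely many orbits, for example for all
Dynkin quivers.

For positive characters and quivers without loops, \eqref{form:chain} is
the condition of Kac and Kazhdan~\cite{KK} which describes the subquotients
of Verma modules. Our second result explains this coincidence for Dynkin
quivers. Let $q$ be the order of the residue field.

\begin{theorem}[see Theorem~\ref{thm:Verma}]
Let $Q$ be a Dynkin quiver and $\chi_i=\nu^{s_i}$ with $s_i\in\R$. Put
$\lambda_i=s_i-1+(\alpha,e_i)/2$. Then reduction to the residue field is an
isomorphism from $\D(\alpha,\chi)$ onto the space of singular vectors of
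weight $\lambda-\alpha$ in the Verma module $M(\lambda)$ of the quantum
group with parameter $\sqrt q$.
\end{theorem}

We also deduce from Theorem~\ref{thm:Main} the dimension of the space of
invariant multilinear forms on any number of irreducible degenerate
principal series of $GL(n,F)$ (Theorem~\ref{thm:Multi}).

Uniqueness for \emph{generic} characters on prehomogeneous vector spaces,
under finiteness conditions on the orbits, underlies the work of
Igusa~\cite{Igusa} and F.~Sato~\cite{FSato}. See Muro~\cite{Muro} for the
real case and Hong--Sun~\cite{HS} for the general extension problem. The
closest earlier result is the description of the eigendistributions on a
single matrix space by Chen--Li--Long--Tang--Zou~\cite{CLLTZ}, which serves
as our local step. Our induction follows Kac's proof of his theorem on
indecomposable representations~\cite{Kac}, and has well-known relatives in
Crawley-Boevey's study of the moment map~\cite{CB} and in Katz's
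algorithm~\cite{Katz}. The new point is what happens at the characters
where the castling transform of Sato--Kimura~\cite{SK} fails. There it is
replaced by a second operation, which matches the lifting property of the
Bruhat order. The fields $\R$ and $\C$ are not treated in this paper.

Section~\ref{sec:Prelim} fixes the terminology. In Section~\ref{sec:Alg} we
describe an algorithm for $\dim\D(\alpha,\chi)$ and give examples.
Sections~\ref{sec:Matrix} and~\ref{sec:Fund} contain the analysis, and
Theorem~\ref{thm:Main} is proved in Section~\ref{sec:Proof}. The last two
sections treat singular vectors and multilinear forms.

\bigskip
\noindent{\bf Notation}.
The characteristic of $F$ is arbitrary. Its ring of integers is $\oo$, and
$\varpi$ is a prime element. Characters are continuous but not necessarily
unitary. We write $\Sc(X)$ for the space of locally constant functions with
compact support on $X$, and $M(n,m)$ for the $n\times m$ matrices over $F$.
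For a character $\mu$ of $F^\times$, the character $\mu\circ\det$ of
$GL(n)=GL(n,F)$ is denoted by $\mu_{[n]}$. Representations are smooth,
$\sigma^\vee$ is the contragredient of $\sigma$, and
$\sigma\times\sigma'$ is normalized induction from the upper block
triangular subgroup.

\section{Preliminaries}\label{sec:Prelim}

Let $Q_0$ and $Q_1$ be the sets of vertices and arrows, an arrow $a$ going
from $t(a)$ to $h(a)$. Then
\[
 \Rep(Q,\alpha)=\bigoplus_{a\in Q_1}M(\alpha_{h(a)},\alpha_{t(a)}),
 \qquad (gx)_a=g_{h(a)}x_ag_{t(a)}^{-1}.
\]
Let $e_i$ be the standard basis of $\Z^{Q_0}$, and put
$|\alpha|=\sum_i\alpha_i$ and
\[
 \langle\alpha,\beta\rangle
 =\sum_i\alpha_i\beta_i-\sum_a\alpha_{t(a)}\beta_{h(a)},\qquad
 (\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle .
\]
A vertex $i$ without loops defines the reflection
$w_i\beta=\beta-(\beta,e_i)e_i$. The \emph{fundamental set} consists of the
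non-zero $\alpha\geq0$ with connected support such that
$(\alpha,e_i)\leq0$ for all $i$. At a vertex with a loop this inequality is
automatic. The positive \emph{real roots} are the vectors $\geq0$ obtained
by reflections from the $e_i$ at vertices without loops. The positive
\emph{imaginary roots} are the vectors obtained by reflections from the
fundamental set. Roots have connected support, and $w_i$ permutes the
positive roots other than $e_i$, preserving their type (see~\cite{Kac}).

The partial Fourier transform in the variable $x_a$ intertwines $\omega$
with the corresponding representation for the quiver in which $a$ is
reversed. Hence we have the following lemma.

\begin{lemma}\label{lem:Fourier}
Up to isomorphism, $\D(\alpha,\chi)$ does not depend on the orientation
of $Q$.
\end{lemma}

We always regard $\chi$ as a family $(\chi_i)_{i\in Q_0}$, although
$\chi_i$ plays no role when $\alpha_i=0$. If $\alpha$ has a negative entry,
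we put $\D(\alpha,\chi)=0$; in that case there is no chain. For $\alpha=0$
we have $\D(0,\chi)=\C$, and the empty chain is the only chain.

\section{The algorithm}\label{sec:Alg}

Let $\alpha\geq0$, and let $i$ be a vertex with $d:=(\alpha,e_i)>0$. Such
a vertex has no loops. We define a new pair $(\alpha',\chi')$ by one of two
operations.

\medskip\noindent
$1^\circ$.\ If $\chi_i=\nu^{d/2-k}$ for an integer $k$ with $0<k<d$, put
\[
 \alpha'=\alpha-ke_i,\qquad \chi'_j=\chi_j\,\nu^{k(e_i,e_j)/2}.
\]
$2^\circ$.\ Otherwise, put
\[
 \alpha'=\alpha-de_i=w_i\alpha,\qquad
 \chi'_j=\chi_j\,\chi_i^{-(e_i,e_j)}.
\]

\begin{theorem}\label{thm:Reduction}
In both cases, $\D(\alpha,\chi)\cong\D(\alpha',\chi')$.
\end{theorem}

Each operation decreases $|\alpha|$. So we eventually reach zero, a vector
with a negative entry, or a vector whose connected components
$\alpha^{(c)}$ lie in the fundamental set. We shall see that in the last
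case the dimension is $\infty$ if all $\chi^{\alpha^{(c)}}$ are trivial,
and $0$ otherwise. Before giving the proofs, we illustrate
Theorem~\ref{thm:Main}.

\begin{example}
Let $Q$ be $1\to2$ and $\alpha=(n,n)$. The character of \eqref{form:det}
is $\chi_2=\chi_1^{-1}=\nu^{s+n/2}$. The single term $n(e_1+e_2)$ is a
chain for every $s$, and there are no imaginary roots, so the dimension is
$1$. For $1\leq k\leq n$, the sequence
\[
 ke_1,\quad (n-k)(e_1+e_2),\quad ke_2
\]
(without the middle term if $k=n$) is a chain exactly when $s=-k$. These
values are the roots of the $b$-function.
\end{example}

\begin{example}
Let $Q$ be $1\rightrightarrows2$ and $\alpha=(1,2)$. This is a
prehomogeneous vector space whose relative invariant is a $2\times2$
determinant. The character of $|\det|^s$ is $(\nu^{-2s-2},\nu^{s+1})$. The
real root $\alpha$ is always a chain, and a chain containing the imaginary
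root $(1,1)$ exists exactly when $s=-1$. Thus the dimension is $1$ for
$\nu^s\neq\nu^{-1}$ and $\infty$ for $s=-1$.
\end{example}

\begin{corollary}
Suppose that $\Rep(Q,\alpha)$ has finitely many orbits. Then
$\dim\D(\alpha,\chi)\leq1$ for all $\chi$.

Assume moreover that $F$ has characteristic $0$. Let $f_1,\dots,f_l$ be
the fundamental relative invariants, $\mu_1,\dots,\mu_l$ characters of
$F^\times$, and $c_1,\dots,c_l$ positive integers. Then the leading Laurent
coefficient at $s=0$ of
\[
 Z_s=\prod_j\mu_j(f_j)\,|f_j|^{c_js}\,dx
\]
spans the space of distributions with its character. A non-zero
distribution with this character and with support in
$\{f_1\cdots f_l=0\}$ exists if and only if $Z_s$ has a pole at $s=0$.
\end{corollary}

\begin{proof}
Each orbit contributes at most one dimension~\cite{BZ}. So the dimension
is finite, and Theorem~\ref{thm:Main} applies. The family $Z_s$ is rational
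in $q^{-s}$ with poles of bounded order~\cite{IgusaBook}. Off the
hypersurface it is holomorphic and non-zero. The remaining assertions
follow.
\end{proof}

\section{Calculation on a matrix space}\label{sec:Matrix}

Fix $m\geq0$, and let $GL(n)\times GL(m)$ act on $\Sc(M(n,m))$ by
\[
 (\Omega(g,h)\Phi)(X)=|\det g|^{-m/2}|\det h|^{n/2}\,\Phi(g^{-1}Xh).
\]
For a representation $\sigma$ of $GL(n)$ of finite length, the coinvariants
\[
 \Theta_n(\sigma)=(\Omega\otimes\sigma^\vee)_{GL(n)}
\]
form a representation of $GL(m)$, whose linear dual is
$\Hom_{GL(n)}(\Omega,\sigma)$. We write $\Theta_n(\eta)$ for
$\Theta_n(\eta_{[n]})$, and put $\Theta_n=0$ for $n<0$.

\begin{lemma}\label{lem:Theta}
Suppose $d:=2n-m>0$.
\begin{enumerate}
\item[\rm(1)] If $\eta=\nu^{d/2-k}$ with an integer $0<k<d$, then
 $\Theta_n(\eta)\cong\Theta_{n-k}(\nu^{d/2})\otimes\nu^{k/2}_{[m]}$.
\item[\rm(2)] Otherwise,
 $\Theta_n(\eta)\cong\Theta_{m-n}(\eta^{-1})\otimes\eta^{-1}_{[m]}$.
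\end{enumerate}
\end{lemma}

In characteristic $0$, this can be read off from the formulas
of~\cite{CLLTZ}. We give a direct proof. As in \cite{Minguez,FSX,CLLTZ},
it uses the rank filtration and the Fourier transform.

Let $X_r$ be the set of matrices of rank $r$, for $0\leq r\leq\min(n,m)$.
A matrix is determined by its image, its kernel, and an isomorphism from
its coimage to its image. So the subquotient $\Sc(X_r)$ of $\Omega$ is
obtained by normalized induction from the following action on
$\Sc(GL(r))$ of $(g_1,g_2)\in GL(r)\times GL(n-r)$ and
$(h_1,h_2)\in GL(m-r)\times GL(r)$:
\begin{equation}\label{form:stratum}
 \varphi(y)\longmapsto
 |g_1|^{\frac{r-n-m}2}|g_2|^{\frac{r-m}2}
 |h_1|^{\frac{n-r}2}|h_2|^{\frac{n+m-r}2}\,\varphi(g_1^{-1}yh_2).
\end{equation}
Here $|g|$ stands for $|\det g|$. We call
$I_r=(\Sc(X_r)\otimes\sigma^\vee)_{GL(n)}$ the contribution of $X_r$.

\begin{lemma}\label{lem:Strata}
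\begin{enumerate}
\item[\rm(1)] If $n\leq m$, then $I_n=1_{[m-n]}\times\sigma^\vee$.
\item[\rm(2)] If $r<n$ and $\sigma=\eta_{[n]}$ with $\eta=\nu^{r-m/2}$,
 then
 $I_r=\nu^{(n-r)/2}_{[m-r]}\times(\eta^{-1}\nu^{-(n-r)/2})_{[r]}$.
\item[\rm(3)] Let $r<n$. Suppose that $\sigma=\eta_{[n]}$ with
 $\eta\neq\nu^{r-m/2}$, or that $\nu^{(m-n+1)/2}$ lies in the cuspidal
 support of no constituent of $\sigma^\vee$. Then
 $\Ext^j_{GL(n)}(\Sc(X_r),\sigma)=0$ for all $j\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a representation of $GL(n)$, the space $\Sc(X_r)$ is induced from a
representation $\tau$ of $L=GL(r)\times GL(n-r)$ on which $GL(n-r)$ acts
by $\nu^{(r-m)/2}_{[n-r]}$. The duality
$\Ext^j(A,B^\vee)\cong\Ext^j(B,A^\vee)$ and Frobenius reciprocity give
\[
 \Ext^j_{GL(n)}(\Sc(X_r),\sigma)\cong\Ext^j_L(J(\sigma^\vee),\tau^\vee),
\]
where $J$ is the normalized Jacquet functor. For a character we have
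\[
 J(\eta^{-1}_{[n]})
 =(\eta^{-1}\nu^{-(n-r)/2})_{[r]}\boxtimes(\eta^{-1}\nu^{r/2})_{[n-r]}.
\]
Moreover, for a representation $\rho$ of $GL(r)$, the coinvariants of
$\Sc(GL(r))\otimes\rho$ are isomorphic to $\rho$ under right translation.
Taking $j=0$ and using \eqref{form:stratum}, we obtain (1) and (2).

The cuspidal support of $\nu^{(m-r)/2}_{[n-r]}$ contains
$\nu^{(m-n+1)/2}$, and distinct characters of $GL(n-r)$ have distinct
cuspidal supports. So under either hypothesis of (3), an element of the
Bernstein centre~\cite{Bernstein} of $GL(n-r)$ acts as $1$ on $\tau^\vee$
and as $0$ on the finite length module $J(\sigma^\vee)$. This proves (3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Theta}]
Put $E_n=\{\nu^{r-m/2}\,;\,0\leq r<n\}$. For any $n\geq0$,
Lemma~\ref{lem:Strata} and the long exact sequence give
\begin{equation}\label{form:open}
 \Theta_n(\eta)\cong1_{[m-n]}\times\eta^{-1}_{[n]}
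 \qquad(\eta\notin E_n),
\end{equation}
where the right side means $0$ if $n>m$. Let $\iota$ denote the twist by
$h\mapsto{}^th^{-1}$. The Fourier transform gives
$\Theta_n(\eta)\cong\Theta_n(\eta^{-1})^\iota$. Since $\iota$ reverses the
order of the inducing characters and inverts them, we also have
\begin{equation}\label{form:opendual}
 \Theta_n(\eta^{-1})\cong\eta_{[n]}\times1_{[m-n]}
 \qquad(\eta\notin E_n).
\end{equation}

In case (2), at least one of $\eta,\eta^{-1}$ lies outside $E_n$. Applying
$\iota$ if necessary, we may assume $\eta\notin E_n$. If $n>m$, both sides
of (2) vanish. Otherwise $E_{m-n}\subset E_n$, and (2) follows from
\eqref{form:open} for $n$ and \eqref{form:opendual} for $m-n$.

In case (1), put $r=n-k$, so that $\eta=\nu^{r-m/2}$. Note that
$\nu^{d/2}\notin E_r$. If $r<0$ or $r>m$, then $n>m$ and both sides of (1)
vanish. Otherwise the right side is $I_r$ by \eqref{form:open}, and
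Lemma~\ref{lem:Strata} gives an exact sequence
\[
 I_n\longrightarrow\Theta_n(\eta)\longrightarrow I_r\longrightarrow0,
\]
with $I_n=0$ if $n>m$. It remains to show that the first map is zero when
$n\leq m$.

Since $|d/2-k|<d/2$, the segment of $1_{[m-n]}$ is contained in that of
$\eta^{-1}_{[n]}$. Hence $I_n$ is irreducible
\cite[Theorem~4.2]{Zelevinsky}, and it suffices to find one non-zero vector
in the kernel. Let $\Phi$ be the characteristic function of the integral
matrices whose reduction has rank $n$. Its class in $I_n$ is non-zero,
because integration over a $GL(n)$-orbit against a positive character
detects it.

For a lattice $\Lambda\subset F^n$, let $\Phi_\Lambda$ be the
characteristic function of $\Hom(\oo^m,\Lambda)$. M\"obius inversion over
the subspaces of $\Fq^n$ gives
\[
 \Phi=\sum_{\varpi\oo^n\subset\Lambda\subset\oo^n}
 (-1)^jq^{j(j-1)/2}\,\Phi_\Lambda,
 \qquad j=\dim_{\Fq}\oo^n/\Lambda .
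\]
If $\Lambda=g\oo^n$, then $\Phi_\Lambda=|g|^{m/2}\Omega(g,1)\Phi_{\oo^n}$,
which has the same class in $\Theta_n(\eta)$ as $q^{-jr}\Phi_{\oo^n}$. By
the $q$-binomial theorem, the class of $\Phi$ is that of
\[
 \prod_{j=0}^{n-1}(1-q^{j-r})\cdot\Phi_{\oo^n}.
\]
This is zero, since $0\leq r<n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Reduction}]
By Lemma~\ref{lem:Fourier}, we may assume that $i$ is a sink. Put
$n=\alpha_i$ and $m=\sum_{h(a)=i}\alpha_{t(a)}$, so that $d=2n-m$. The
arrows ending at $i$ form the space $M(n,m)$. Thus
$\omega=\Omega\otimes\omega'$, where $\omega'$ belongs to the other arrows.
The group $G'=\prod_{j\neq i}GL(\alpha_j)$ acts on $\Omega$ through a
homomorphism $G'\to GL(m)$ with determinant
$\prod_{j\neq i}(\det g_j)^{-(e_i,e_j)}$. Taking coinvariants at $i$ first,
we get
\[
 \D(\alpha,\chi)
 =\Hom_{G'}\bigl(\Theta_n(\chi_i)\otimes\omega',\,\chi|_{G'}\bigr).
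\]
The two cases of Lemma~\ref{lem:Theta} now give the operations $1^\circ$
and $2^\circ$.
\end{proof}

\section{The fundamental set}\label{sec:Fund}

The purpose of this section is the following lemma.

\begin{lemma}\label{lem:Infinite}
If $\alpha$ lies in the fundamental set and $\chi^\alpha=1$, then
$\dim\D(\alpha,\chi)=\infty$.
\end{lemma}

We replace $Q$ by the support of $\alpha$. Put $G=GL(\alpha)$ and
$K=\prod_iGL(\alpha_i,\oo)$, and let $Z\cong F^\times$ be the group of
scalars. We use Schofield's weight~\cite{Schofield}
\[
 \theta(\gamma)=\langle\gamma,\alpha\rangle-\langle\alpha,\gamma\rangle,
 \qquad \theta(g)=\prod_i(\det g_i)^{\theta(e_i)}.
\]
Let $U$ be the set of $x\in\Rep(Q,\alpha)$ such that $\theta$ is positive
on the dimension vector of every proper non-zero subrepresentation of $x$
\emph{defined over $F$}. The set $U$ is $G$-stable, and it is open because
Grassmannians over $F$ are compact.

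\begin{lemma}\label{lem:Orbits}
There are infinitely many orbits in $U$ on whose stabilizers $\chi$ is
trivial.
\end{lemma}

\begin{proof}
Write $\alpha=p\beta$, where $p$ is the greatest common divisor of the
$\alpha_i$ if $(\alpha,\alpha)=0$, and $p=1$ otherwise. Let
$0<\gamma<\beta$ and $u_i=\gamma_i/\beta_i$. As in~\cite{Kac}, we have
\[
 (\gamma,\beta-\gamma)=\sum_i\beta_iu_i(1-u_i)(\beta,e_i)
 -\sum_a\beta_{t(a)}\beta_{h(a)}(u_{t(a)}-u_{h(a)})^2 .
\]
This is negative. Indeed, it could vanish only if $\gamma$ were
proportional to $\beta$ and $(\beta,\beta)=0$, which the choice of $p$
excludes.

Over $\overline F$, the variety of representations of dimension $\beta$
equipped with a subrepresentation of dimension $\gamma$ has dimension
$\dim\Rep(Q,\beta)+\langle\gamma,\beta-\gamma\rangle$. So $\gamma$ can
occur in a general representation only if
$\langle\gamma,\beta-\gamma\rangle\geq0$, and then
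\[
 \theta(\gamma)
 =p\bigl(2\langle\gamma,\beta-\gamma\rangle-(\gamma,\beta-\gamma)\bigr)>0.
\]
Thus a general representation of dimension $\beta$ is $\theta$-stable.
Also, every orbit has codimension at least
$1-\langle\beta,\beta\rangle>0$.

The character $\mu=\chi^\beta$ satisfies $\mu^p=1$. By local class field
theory, there is a separable extension $E/F$ of degree $p$ with
$\mu\circ N_{E/F}=1$: take an unramified extension of the cyclic extension
defined by $\mu$. As $y$ runs over the representations of dimension $\beta$
over $E$, the tuples $(y^\tau)_\tau$ of conjugates are Zariski dense in
$\Rep(Q,\beta)^p$ over $\overline F$. Hence we can choose the $y^\tau$
stable, pairwise non-isomorphic, and outside any given finite set of
orbits.

Let $x$ be $y$ regarded as a representation over $F$. Then
$x\otimes\overline F=\bigoplus_\tau y^\tau$. On a subrepresentation of this
sum $\theta$ is non-negative, and it vanishes only on partial sums. The
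Galois group permutes the summands transitively, so $x\in U$. The
endomorphism algebra of $x$ has dimension $p$, and hence equals $E$. On the
stabilizer $E^\times$ we have $\chi=\mu\circ N_{E/F}=1$.
\end{proof}

Let $B$ be the set of all standard basis vectors of the spaces
$F^{\alpha_i}$. For $S\subset B$, let $\theta(S)$ be the value of $\theta$
on the dimension vector of the span of $S$. An element $\ell\in\Z^B$
defines a diagonal matrix $\varpi^\ell\in G$. By a \emph{gap} of $\ell$ we
mean the interval between two consecutive distinct values of $\ell$. Its
\emph{upper set} is the set of $b\in B$ with $\ell_b$ at or above its upper
end.

\begin{lemma}\label{lem:Gap}
Let $C\subset U$ and $C'\subset\Rep(Q,\alpha)$ be compact. There is a
constant $c$ such that, if $\varpi^\ell C$ meets $C'$, then every gap of
$\ell$ whose upper set $S$ satisfies $\theta(S)\leq0$ has length at most
$c$. Moreover, $G/Z$ acts properly on $U$.
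\end{lemma}

\begin{proof}
Such a set $S$ spans a subrepresentation of no $x\in C$. By compactness,
there is $\varepsilon>0$ such that each $x\in C$ has a matrix entry from
some $b\in S$ to some $b'\notin S$ of absolute value at least
$\varepsilon$. The matrix $\varpi^\ell$ multiplies this absolute value by
$q^{\ell_b-\ell_{b'}}$. This bounds the gap.

If also $C'\subset U$, we apply the same argument to $-\ell$. Since
$\theta(S)+\theta(B\setminus S)=0$, all gaps are then bounded. Taking $C$
and $C'$ stable under $K$, we obtain properness from the Cartan
decomposition.
\end{proof}

For $\Psi\in\Sc(U)$ and $\Phi\in\Sc(\Rep(Q,\alpha))$, put
\[
 T_{\Psi,s}(\Phi)=\int_{G/Z}
 \Bigl(\int\Psi(x)\,(\omega(g^{-1})\Phi)(x)\,dx\Bigr)
 \chi(g)\,|\theta(g)|^s\,dg .
\]

\begin{lemma}\label{lem:Rational}
The integral converges absolutely for $\operatorname{Re}s\gg0$. It is a
rational function of $q^{-s}$, whose pole at $s=0$ has order less than
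$|\alpha|$. Moreover,
$T_{\Psi,s}(\omega(g)\Phi)=\chi(g)|\theta(g)|^sT_{\Psi,s}(\Phi)$.
\end{lemma}

\begin{proof}
We use the Cartan decomposition and integrate over the two factors $K$.
After decomposing the averaged functions, we are reduced to sums
\begin{equation}\label{form:sum}
 \sum_\ell\#(K\varpi^\ell K/K)\,\chi(\varpi^\ell)\,|\theta(\varpi^\ell)|^s
 \int 1_C\cdot\omega(\varpi^{-\ell})1_{C'}\,dx ,
\end{equation}
where $\ell$ is dominant with $\min_b\ell_b=0$, and $C\subset U$ and $C'$
are products of discs. The integral is a product over the matrix entries.
An entry from $b$ to $b'$, with discs $D$ and $D'$, contributes
\[
 q^{-j/2}\vol(D\cap\varpi^{-j}D'),\qquad j=\ell_{b'}-\ell_b .
\]
For a large $N$, this is a constant multiple of $q^{-|j|/2}$ on each of the
ranges $j\geq N$ and $j\leq-N$. Similarly, $\#(K\varpi^\ell K/K)$ is a
constant multiple of $\prod q^{|\ell_b-\ell_{b'}|}$, taken over the
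unordered pairs at a common vertex. The constant depends only on which
$\ell_b$ coincide.

Divide \eqref{form:sum} into finitely many parts, by prescribing the
ordering of the $\ell_b$ and, for each gap, either its length (less than
$N$) or that its length is at least $N$. On one part we have
$\ell=\ell_0+\sum_{j=1}^l n_j1_{S_j}$, with $l<|\alpha|$ and arbitrary
$n_j\geq0$. The summand has the form
\[
 A\,|\theta(\varpi^{\ell_0})|^s
 \prod_{j=1}^l\bigl(A_jq^{-s\theta(S_j)}\bigr)^{n_j},\qquad A_j\neq0 .
\]
If $A\neq0$, then all $\theta(S_j)$ are positive by Lemma~\ref{lem:Gap}.
So we get a product of $l$ geometric series, convergent for
$\operatorname{Re}s\gg0$. The same calculation for
$|\Psi|,|\Phi|,|\chi|$ gives absolute convergence. The last assertion is a
change of variables.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Infinite}]
Take points $x_1,\dots,x_N$ in distinct orbits as in
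Lemma~\ref{lem:Orbits}. By properness these orbits are closed in $U$, and
the restriction of $T_{\Psi,s}$ to $U$ is given by the locally constant
function
\[
 x\longmapsto\int_{G/Z}(\omega(g)\Psi)(x)\,\chi(g)|\theta(g)|^s\,dg ,
\]
which is entire in $s$. Let $\Psi_j$ be the characteristic function of a
compact open neighbourhood $C_j\subset U$ of $x_j$ which misses the other
$N-1$ orbits. The open subgroup $\ker\chi$ contains the stabilizer of
$x_j$. So, again by properness, if $C_j$ is small then $g^{-1}x_j\in C_j$
implies $\chi(g)=1$. At $s=0$ the function attached to $\Psi_j$ is then
positive at $x_j$ and zero at the other points. Thus the restrictions of
the $T_j=T_{\Psi_j,s}$ to $U$ are linearly independent at $s=0$.

Regard the $T_j$ as functionals with values in $\C(\!(s)\!)$. Let
$\mathcal L$ consist of their $\C(\!(s)\!)$-linear combinations which take
values in $\C[\![s]\!]$. By Lemma~\ref{lem:Rational} and the independence
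just proved,
\[
 \bigoplus_j s^{|\alpha|}\C[\![s]\!]\,T_j\ \subset\ \mathcal L\ \subset\
 \bigoplus_j\C[\![s]\!]\,T_j .
\]
Hence $\mathcal L$ is free of rank $N$. Evaluation at $s=0$ maps
$\mathcal L$ into $\D(\alpha,\chi)$ with kernel $s\mathcal L$. So
$\dim\D(\alpha,\chi)\geq N$ for every $N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}\label{sec:Proof}

Let $c(\alpha,\chi)\in\{0,1,\infty\}$ denote the right side of the formula
in Theorem~\ref{thm:Main}.

\begin{lemma}\label{lem:Comb}
The operations $1^\circ$ and $2^\circ$ do not change $c(\alpha,\chi)$.
\end{lemma}

\begin{proof}
For $\gamma,\beta\in\Z^{Q_0}$, put
$z_\gamma(\beta)=\chi^\beta\nu^{(\alpha/2-\gamma,\beta)}$. For a positive
root $\beta$, draw a \emph{step} $\gamma\to\gamma+n\beta$ whenever
$z_\gamma(\beta)=\nu^{n(\beta,\beta)/2}$. Here $n\geq1$, and $n=1$ if
$\beta$ is imaginary. By \eqref{form:chain}, the chains are exactly the
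paths from $0$ to $\alpha$. We call a path imaginary if one of its roots
is. Let $z'$ be the function attached to $(\alpha',\chi')$.

\medskip\noindent{\bf Step (I)}.
Suppose that $z_0(e_i)\in\nu^\Z$. Then $z_\gamma(e_i)=\nu^{h(\gamma)}$ with
$h(\gamma)\in\Z$. Put $\gamma^*=\gamma+h(\gamma)e_i$. We have
\[
 h(\gamma^*)=-h(\gamma),\qquad
 (\gamma+\delta)^*=\gamma^*+w_i\delta,\qquad
 z_{\gamma^*}(\beta)=z_\gamma(w_i\beta).
\]
The steps with root $e_i$ are the $\gamma\to\gamma^*$ with $h(\gamma)>0$.
If $\gamma\to\delta$ is a step with root $\beta\neq e_i$, then
$\gamma^*\to\delta^*$ is a step with root $w_i\beta$. Write
$\{\gamma,\gamma^*\}=\{\gamma^+,\gamma^-\}$ with
$h(\gamma^+)\geq0\geq h(\gamma^-)$.

We claim that a path from $\gamma$ to $\delta$ yields paths from
$\gamma^+$ to $\delta^+$ and from $\gamma^-$ to $\delta^-$, which are
imaginary if the given path is. It is enough to treat one step. If its root
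is $e_i$, then $\gamma^\pm=\delta^\pm$. Otherwise, consider the two steps
$\gamma\to\delta$ and $\gamma^*\to\delta^*$. One of them ends at
$\delta^+$, and its starting point is reached from $\gamma^+$ in at most
one step. One of them starts at $\gamma^-$, and from its end point we reach
$\delta^-$ in at most one step. This proves the claim.

\medskip\noindent{\bf Step (II)}.
For the operation $1^\circ$ we have $z'=z$, $h(0)=d-k>0$ and
$h(\alpha)=-k<0$. Thus $0^+=0$ and $\alpha^+=\alpha'$. By the claim, a path
from $0$ to $\alpha$ gives a path from $0$ to $\alpha'$. Conversely, a path
to $\alpha'$ can be continued by the step $\alpha'\to\alpha$. Both
constructions take imaginary paths to imaginary paths.

\medskip\noindent{\bf Step (III)}.
For the operation $2^\circ$ we have
$z'_\gamma(\beta)=z_{w_i\gamma}(w_i\beta)$. If $z_0(e_i)\notin\nu^\Z$,
there are no steps with root $e_i$ on either side, and $w_i$ is a bijection
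between the chains. Otherwise $z'_\gamma=z_{0^*+\gamma}$. So the chains for
$(\alpha',\chi')$ correspond to the paths from $0^*$ to
$0^*+w_i\alpha=\alpha^*$. Since we are not in case $1^\circ$, the integers
$h(0)$ and $h(\alpha)=h(0)-d$ are both $\geq0$ or both $\leq0$. Hence the
pairs $(0,\alpha)$ and $(0^*,\alpha^*)$ are $(0^+,\alpha^+)$ and
$(0^-,\alpha^-)$ in some order. The claim applies in both directions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The assertion holds if $\alpha=0$ or if $\alpha$ has a negative entry. By
Theorem~\ref{thm:Reduction}, Lemma~\ref{lem:Comb} and induction on
$|\alpha|$, we may assume that $\alpha>0$ and $(\alpha,e_i)\leq0$ for all
$i$. Write $\alpha=\alpha^{(1)}+\dots+\alpha^{(p)}$ according to the
connected components of its support. The summands are mutually orthogonal
and lie in the fundamental set.

If all $\chi^{\alpha^{(c)}}$ are trivial, this decomposition is a chain of
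imaginary roots. The space $\D(\alpha,\chi)$ contains
$\bigotimes_c\D(\alpha^{(c)},\chi)$, which is infinite-dimensional by
Lemma~\ref{lem:Infinite}.

Suppose that $\chi^{\alpha^{(c)}}\neq1$ for some $c$. The scalars on that
component act trivially on $\Rep(Q,\alpha)$, so $\D(\alpha,\chi)=0$. Assume
that a chain exists. Each $\gamma_j$ is supported on one component. Raise
\eqref{form:chain} to the power $n_j$, and multiply over those $j$ which
belong to the component $c$. The exponents cancel in pairs, and we get
$\chi^{\alpha^{(c)}}=1$. This contradiction shows that there is no chain.
\end{proof}

\section{Singular vectors}\label{sec:Verma}

In this section $Q$ has no loops and $\chi_i=\nu^{s_i}$ with $s_i\in\R$.
Let $\lambda$ be a weight whose values on the simple coroots are
$\lambda_i=s_i-1+(\alpha,e_i)/2$.

\begin{remark}\label{rem:KK}
With $\rho_i=1$, condition \eqref{form:chain} becomes
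\[
 2(\lambda+\rho-\gamma_1-\dots-\gamma_{j-1},\,\beta_j)
 =n_j(\beta_j,\beta_j).
\]
By \cite[Theorem~2]{KK} and Theorem~\ref{thm:Main}, the space
$\D(\alpha,\chi)$ is therefore non-zero if and only if the simple module of
highest weight $\lambda-\alpha$ is a subquotient of the Verma module of
highest weight $\lambda$ over the Kac--Moody algebra of $Q$.
\end{remark}

Now let $Q$ be Dynkin and put $v=\sqrt q$. Let $H_\alpha$ be the space of
$GL(\alpha,\Fq)$-invariant functions on the representations of dimension
$\alpha$ over $\Fq$. For $f,f''\in H_\alpha$ and $f'\in H_{\alpha'}$, put
\[
 (ff')(M)=v^{\langle\alpha,\alpha'\rangle}
 \sum_{N\subset M,\ \dim N=\alpha'}f(M/N)f'(N),\qquad
 \{f,f''\}=\frac{\sum_xf(x)f''(x)}{\#GL(\alpha,\Fq)} .
\]
Let $F_i\in H_{e_i}$ be the constant function $1$. By the theorems of
Ringel~\cite{Ringel} and Green~\cite{Green}, the algebra
$H=\bigoplus_\alpha H_\alpha$ is the negative part of the quantum group
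$U_v$, with generators $F_i$. Lusztig's skew derivations satisfy
\[
 \{t,F_iu\}=\{F_i,F_i\}\{{}_ir(t),u\},\qquad
 \{t,uF_i\}=\{F_i,F_i\}\{r_i(t),u\},
\]
and by \cite[3.1.6]{Lusztig},
\[
 tE_i-E_it=\frac{r_i(t)K_i^{-1}-K_i\,{}_ir(t)}{v-v^{-1}} .
\]
Let $1_\lambda$ be the highest weight vector of the Verma module
$M(\lambda)$ of $U_v$, with $K_i1_\lambda=v^{\lambda_i}1_\lambda$. For
$t\in H_\alpha$, the last formula shows that $E_it1_\lambda=0$ if and only
if ${}_ir(t)=q^{-s_i}r_i(t)$. So $t1_\lambda$ is singular if and only if
\begin{equation}\label{form:singular}
 \{t,F_iu\}=q^{-s_i}\{t,uF_i\}
 \qquad(i\in Q_0,\ u\in H_{\alpha-e_i}).
\end{equation}
For $T\in\D(\alpha,\chi)$, define its \emph{reduction} $t_T\in H_\alpha$ by
\[
 t_T(\bar x)=T(1_{C(\bar x)}),
\]
where $C(\bar x)$ is the set of integral points which reduce to $\bar x$.

\begin{theorem}\label{thm:Verma}
The map $T\mapsto t_T1_\lambda$ is an isomorphism from $\D(\alpha,\chi)$
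onto the space of singular vectors of weight $\lambda-\alpha$ in
$M(\lambda)$.
\end{theorem}

\begin{proof}
{\bf Step (I)}. We verify \eqref{form:singular} at a vertex $i$ with
$\alpha_i>0$. Separate the last basis vector at $i$, and write a point of
$\Rep(Q,\alpha)$ as $(z,y,y')$. Here $z$ has dimension $\alpha-e_i$, the
vector $y\in F^m$ collects the last rows of the incoming arrows, and
$y'\in F^{m'}$ collects the last columns of the outgoing arrows. Put
\[
 A_{\bar z}=C(\bar z)\times\varpi\oo^m\times\oo^{m'},\qquad
 B_{\bar z}=C(\bar z)\times\oo^m\times\varpi\oo^{m'}.
\]
The element $\operatorname{diag}(1,\dots,1,\varpi)$ of $GL(\alpha_i)$ maps
$B_{\bar z}$ onto $A_{\bar z}$. Therefore
\[
 v^{m-m'}\,T(1_{A_{\bar z}})=q^{-s_i}\,T(1_{B_{\bar z}}).
\]
On the other hand, $\langle e_i,\alpha-e_i\rangle=\alpha_i-1-m'$ and
$\langle\alpha-e_i,e_i\rangle=\alpha_i-1-m$. Since $\Fq^{\alpha_i}$ has as
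many lines as hyperplanes, we get
\[
 \{t_T,F_iu\}=c\,v^{-m'}\sum_{\bar z}u(\bar z)T(1_{A_{\bar z}}),\qquad
 \{t_T,uF_i\}=c\,v^{-m}\sum_{\bar z}u(\bar z)T(1_{B_{\bar z}})
\]
with the same constant $c$. This gives \eqref{form:singular}.

\medskip\noindent{\bf Step (II)}.
We prove injectivity. Over any field, the indecomposable representations
$M_\beta$ correspond to the positive roots, and
$\dim\Hom(M_\beta,M_\gamma)=\max(\langle\beta,\gamma\rangle,0)$. The numbers
$N_\beta(x)=\dim\Hom(M_\beta,x)$ determine the orbit of $x$. A lift to
$\oo$ of an indecomposable over $\Fq$ has only scalar endomorphisms over
$F$, so it is again indecomposable. Thus each orbit over $F$ contains an
integral point $x_0$ with $N_\beta(\bar x_0)=N_\beta(x_0)$ for all $\beta$.

Let $T\neq0$. Choose such a point $x_0\in\supp T$ with
$\sum_\beta N_\beta(x_0)$ minimal. For $x\in C(\bar x_0)$, semicontinuity
gives $N_\beta(x)\leq N_\beta(\bar x_0)$. Hence $C(\bar x_0)$ meets
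$\supp T$ only in the orbit of $x_0$. On the open set
$GL(\alpha)\cdot C(\bar x_0)$, the distribution $T$ is thus supported on
this single orbit. Its character is positive, so it is a non-zero multiple
of a positive measure whose support is the whole orbit. It follows that
$t_T(\bar x_0)\neq0$.

\medskip\noindent{\bf Step (III)}.
By the theorems of Verma and Bernstein--Gelfand--Gelfand for $U_v$
\cite[Chapter~5]{VY}, the singular vectors of weight $\lambda-\alpha$ form
a space of dimension at most one, which is zero unless a chain as in
Remark~\ref{rem:KK} exists. If a chain exists, then $\D(\alpha,\chi)\neq0$
by Theorem~\ref{thm:Main}. So the injection is surjective.
\end{proof}

\section{Invariant multilinear forms}\label{sec:Multi}

Let $\Pi_1,\dots,\Pi_p$ be degenerate principal series of $GL(n)$, that is,
\[
 \Pi_c=(\mu_{c,1})_{[n_{c,1}]}\times\dots\times(\mu_{c,l_c})_{[n_{c,l_c}]},
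 \qquad n_{c,1}+\dots+n_{c,l_c}=n .
\]
As in the Deligne--Simpson problem~\cite{CBDuke}, consider the star-shaped
quiver with centre $0$ and legs $0\to(c,1)\to\dots\to(c,l_c-1)$. Put
\[
 \alpha_0=n,\quad \alpha_{c,j}=\sum_{j'>j}n_{c,j'},\qquad
 \chi_0=\prod_c\mu_{c,1}^{-1},\quad \chi_{c,j}=\mu_{c,j}\mu_{c,j+1}^{-1}.
\]

\begin{theorem}\label{thm:Multi}
Let the $\Pi_c$ be irreducible, and order the factors of each $\Pi_c$ so
that the real exponents of $\mu_{c,j}\nu^{n_{c,j}/2}$ are non-increasing in
$j$. Then
\[
 \Hom_{GL(n)}(\Pi_1\otimes\dots\otimes\Pi_p,\C)\cong\D(\alpha,\chi).
\]
In particular, the dimension is $0$, $1$ or $\infty$, as given by
Theorem~\ref{thm:Main}. The same holds for reducible $\Pi_c$ whose factors
are already in this order.
\end{theorem}

\begin{proof}
Permuting the factors of an irreducible $\Pi_c$ does not change it, so we
only use the ordering. Consider one leg and omit the index $c$. We take
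$\chi$-coinvariants at its vertices, starting from the outer end. We claim
that the vertices beyond $j$ leave the representation
\[
 \mu_{j+1}^{-1}\otimes
 \bigl((\mu_{j+1})_{[n_{j+1}]}\times\dots\times(\mu_l)_{[n_l]}\bigr)
\]
of $GL(\alpha_j)$. For $j=l-1$ this is trivial. To pass from $j$ to $j-1$,
we must calculate $\Theta_{\alpha_j}(\sigma)$ with $m=\alpha_{j-1}$ and
\[
 \sigma^\vee=\mu_j^{-1}\otimes
 \bigl((\mu_{j+1})_{[n_{j+1}]}\times\dots\times(\mu_l)_{[n_l]}\bigr).
\]
By the ordering, every character in the cuspidal support of $\sigma^\vee$
has real exponent at most $(n_j-1)/2$. So $\nu^{(n_j+1)/2}$ does not occur,
and Lemma~\ref{lem:Strata} gives
$\Theta_{\alpha_j}(\sigma)=1_{[n_j]}\times\sigma^\vee$. This proves the
claim. The leg $c$ thus contributes $\mu_{c,1}^{-1}\otimes\Pi_c$ at the
centre, and the theorem follows.
\end{proof}

\begin{example}
Take three irreducible principal series of $GL(n)$ whose central characters
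have product $1$, that is, $\chi^\alpha=1$. For $n=2$, the vector $\alpha$
is the highest root of $D_4$, and we recover Prasad's unique trilinear
form~\cite{Prasad}. For $n=3$, it is the minimal imaginary root of
$\widetilde E_6$, and the space of trilinear forms is infinite-dimensional.
\end{example}

\end{document}
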